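\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\Cg}{C^{\mathrm{geo}}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}

\begin{document}

\title{Approximating the cover polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cover polynomial $C_D(x,y)$ of Chung and Graham and its geometric version $\Cg_D(x,y)$ are analogues of the Tutte polynomial for directed graphs. Bl\"aser, Dell and Fouz determined where they can be evaluated exactly in polynomial time, and partly determined where $\Cg_D(x,y)$ can be approximated. We settle the approximation problem for both polynomials at every rational point. Assume that $\NP\neq\RP$, and leave aside the at most three points where exact evaluation is easy. Then $\Cg_D(x,y)$ has a fully polynomial randomized approximation scheme if and only if
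$$y=1\quad\text{and}\quad x\geq 0,$$
while $C_D(x,y)$ has one if and only if
$$y=1\quad\text{and}\quad x\in\{0,1,2,\dots\}.$$
\end{abstract}

\maketitle

\section{Introduction}

Let $D=(V,E)$ be a directed graph, possibly with loops and parallel arcs. A \emph{cover} of $D$ is a set $S\subseteq E$ in which every vertex has at most one incoming and at most one outgoing arc. The components of $(V,S)$ are directed paths and cycles, where an isolated vertex counts as a path. Let $p(S)=|V|-|S|$ be the number of paths, and let $c(S)$ be the number of cycles. The \emph{cover polynomial} and the \emph{geometric cover polynomial} of $D$ are
$$C_D(x,y)=\sum_S x^{\underline{p(S)}}\,y^{c(S)}\qquad\text{and}\qquad \Cg_D(x,y)=\sum_S x^{p(S)}y^{c(S)},$$
where $x^{\underline{p}}=x(x-1)\cdots(x-p+1)$. Chung and Graham \cite{CG} introduced the first as a directed counterpart of the Tutte polynomial, and the second is due to D'Antona and Munarini \cite{DM}. Their evaluations include the permanent, the determinant, the rook polynomial and the number of Hamiltonian paths.

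\begin{Ex}
For the directed triangle we have
$$C_D(x,y)=x^3+2x+y\qquad\text{and}\qquad \Cg_D(x,y)=x^3+3x^2+3x+y.$$
\end{Ex}

Our subject is the following question: at which fixed points $(x,y)$ can these polynomials be approximated efficiently?

\begin{Def}
A \emph{fully polynomial randomized approximation scheme} (FPRAS) for a rational-valued function $F$ takes an input $D$ and an accuracy $0<\varepsilon<1$, runs in time polynomial in the size of $D$ and in $1/\varepsilon$, and returns a number $\widehat F$ such that
$$\mathbb{P}\left(|\widehat F-F(D)|\leq\varepsilon|F(D)|\right)\geq\frac34 .$$
We call a point $(x,y)$ \emph{hard} for one of the two polynomials if an FPRAS for its value at $(x,y)$ would imply $\NP=\RP$.
\end{Def}

For the Tutte polynomial, exact evaluation was classified by Jaeger, Vertigan and Welsh \cite{JVW}. The classification of approximate evaluation, studied by Goldberg and Jerrum \cite{GJ08,GJ14}, is still incomplete. Bl\"aser, Dell and Fouz \cite{BDF} took up both questions for the cover polynomials. They showed that exact evaluation is $\#\mathrm{P}$-hard except at $(0,0)$, $(0,-1)$ and, for $C_D$ only, at $(1,-1)$. They also proved that $\Cg_D$ is inapproximable at a large class of points, which includes the line $x=0$ apart from $y\in\{-1,0,1\}$. Their method needs a digraph whose polynomial vanishes at the given point. No such digraph exists when $x>0$ and $y\geq0$, and this is exactly the region where $\Cg_D$ is the partition function of a model of paths and cycles. To our knowledge this region has remained open off the line $y=1$, and no classification was known for the polynomial of Chung and Graham.

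We give the complete answer for both polynomials.

\begin{Th}\label{main-geo}
Let $x,y\in\mathbb{Q}$. There is an FPRAS for $\Cg_D(x,y)$ if $y=1$ and $x\geq0$, or if $(x,y)\in\{(0,0),(0,-1)\}$. All other points are hard for $\Cg_D$.
\end{Th}

\begin{Th}\label{main-fac}
Let $x,y\in\mathbb{Q}$. There is an FPRAS for $C_D(x,y)$ if $y=1$ and $x$ is a non-negative integer, or if $(x,y)\in\{(0,0),(0,-1),(1,-1)\}$. All other points are hard for $C_D$.
\end{Th}

The positive parts follow from the algorithms of Jerrum and Sinclair \cite{JS89} and of Jerrum, Sinclair and Vigoda \cite{JSV}, so our contribution is the hardness. The main step is a single construction that works for all $y\neq1$ and needs no zero of the polynomial. It encodes Boolean variables as alternating cycles, a device familiar from reductions for Hamiltonian cycles and permanents. Two variables interact through a directed cycle of length two. The identity
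$$(w+1)(w+y^2)-(w+y)^2=w(1-y)^2$$
then produces an antiferromagnetic Ising interaction on either side of $y=1$. Such an interaction can be amplified until it reveals the maximum cut, as was observed by Jerrum and Sinclair \cite{JS93}.

On the line $y=1$ cycles carry no weight and we need a different argument. For $C_D$ with $x\notin\Z$ we turn an approximation algorithm into an exact algorithm for the permanent. The idea of recovering exact ratios from an approximate oracle comes from Goldberg and Jerrum \cite{GJ14}. Since $C_D$ is not multiplicative on disjoint unions, the usual pendant gadgets are not available, and we replace them by operations on rook boards.
\bigskip

\noindent\textbf{Inputs and reductions.}
As in \cite{CG,BDF}, digraphs may have parallel arcs. A digraph is given by the list of its arcs, so multiplicities are in unary. Some of our reductions are randomized. This is enough, because $\NP\subseteq\mathrm{BPP}$ implies $\NP=\RP$. Taking the median of repeated runs makes the failure probability of an FPRAS exponentially small, so we may assume that all of polynomially many calls succeed. A successful call determines the sign of the value, and in particular whether it is zero.
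\bigskip

\noindent\textbf{Notation.}
We write $\N=\{0,1,2,\dots\}$ and use the convention $0^0=1$. The all-ones matrix is $J$. The number of cycles of a permutation $\pi$ is $c(\pi)$. The letter $H$ always stands for a simple undirected graph with $n$ vertices and maximum degree at most $3$. For $s\in\{0,1\}^{V(H)}$ let $\cut(s)$ be the number of edges whose ends get different values, and let $\mc(H)=\max_s\cut(s)$.
\bigskip

\noindent\textbf{Plan of the paper.}
Section~\ref{sect:basic} contains some identities and the tractable points. In Section~\ref{sect:ising} we relate covers to the Ising model, and in Section~\ref{sect:off} we use this to treat most points with $y\neq1$. The remaining points with $y\neq1$ have $x\in\N$ and are treated in Section~\ref{sect:integer}. Section~\ref{sect:line} deals with the line $y=1$. We put the pieces together in Section~\ref{sect:proof} and mention two questions in Section~\ref{sect:remarks}.

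\section{Basic identities}\label{sect:basic}

We begin with the effect of some simple operations on the polynomials.

\begin{Lemma}\label{isolated}
If $D'$ is obtained from $D$ by adding an isolated vertex, then
$$C_{D'}(x,y)=xC_D(x-1,y).$$
In particular, if $x\neq0$ and $(x-1,y)$ is hard for $C_D$, then so is $(x,y)$.
\end{Lemma}

\begin{proof}
Every cover gains one path, and $x^{\underline{p+1}}=x(x-1)^{\underline p}$.
\end{proof}

On the line $y=1$ it is convenient to work with rectangular matrices.

\begin{Def}
Let $A$ be an $a\times b$ matrix with entries in $\N$. Let $r_k(A)$ be the sum, over all sets of $k$ positions in distinct rows and distinct columns, of the product of the entries in these positions. Put
$$R_A(z)=\sum_{k=0}^a r_k(A)\,z^{\underline{a-k}}.$$
If $a\geq1$, then $A^-$ denotes $A$ without its first row.
\end{Def}

This is the factorial rook polynomial of Goldman, Joichi and White \cite{GJW}. It is monic of degree $a$ and has integer coefficients. If $A$ is the $a\times a$ adjacency matrix of $D$, then
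\begin{equation}\label{eq:rook}
C_D(x,1)=R_A(x),\qquad \Cg_D(x,1)=\sum_k r_k(A)x^{a-k},\qquad R_A(0)=\per A.
\end{equation}

\begin{Lemma}\label{board}
Let $A$ be an $a\times b$ matrix with entries in $\N$, and let $d=z+b-a$.

\noindent(a) Appending a column of zeros does not change $R_A(z)$. Appending a column of ones changes it to $R_A(z+1)$.

\noindent(b) Appending a row of zeros changes $R_A(z)$ to $zR_A(z-1)$. Appending a row of ones changes it to $dR_A(z)$.

\noindent(c) Let $a\geq 1$ and $\beta,\gamma\in\N$. Form $A(\beta,\gamma)$ by appending first the column $(\gamma,0,\dots,0)^T$ and then the row $(1,\dots,1,\beta)$. Then
\begin{align*}
R_{A(\beta,\gamma)}(z)&=(d+\beta)R_A(z)+\gamma(d+1)R_{A^-}(z),\\
R_{A(\beta,\gamma)^-}(z)&=(d+1+\beta)R_{A^-}(z).
\end{align*}
\end{Lemma}

\begin{proof}
These are polynomial identities, so we may take $z$ to be a large integer. Extend $A$ by $z$ extra columns of ones. Then $R_A(z)$ is the total weight of the injections from the rows to the columns of the extended matrix, where the weight is the product of the chosen entries. Each injection leaves $d$ columns unused. This gives (a) and (b); a row of zeros has to take one of the $z$ extra columns.

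In (c), the first row is the only old row that can take the new column. If it does not, then the new row takes either one of the $d$ other unused columns or the new column, with total weight $d+\beta$. If it does, then it contributes $\gamma$, the other old rows contribute $R_{A^-}(z)$, and the new row has $d+1$ choices. When the first row is deleted, the choices of the new row have total weight $d+1+\beta$.
\end{proof}

For a square matrix $A$, let $A^{[j]}$ be obtained by appending $j$ columns of ones and then $j$ rows of ones. By Lemma~\ref{board},
\begin{equation}\label{eq:border}
R_{A^{[j]}}(z)=(z+j)^{\underline j}\,R_A(z+j).
\end{equation}

The next proposition collects known facts.

\begin{Prop}\label{easy}
There is an FPRAS at each point listed as tractable in Theorems~\ref{main-geo} and~\ref{main-fac}.
\end{Prop}

\begin{proof}
Let $A$ be the adjacency matrix of a non-empty digraph $D$. Both polynomials are $0$ at $(0,0)$ and $(-1)^{|V|}\det A$ at $(0,-1)$. Form $D'$ by adding a vertex with a loop and with an arc to and from each old vertex. The covers of $D'$ without paths correspond to the covers of $D$ with at most one path, and have one more cycle. Hence $C_D(1,-1)=-C_{D'}(0,-1)$.

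For $x>0$, formula \eqref{eq:rook} expresses $x^{-|V|}\Cg_D(x,1)$ as a weighted count of matchings with activity $1/x$, which has an FPRAS by \cite{JS89}. Finally, $\Cg_D(0,1)=\per A$, and for $j\in\N$ formula \eqref{eq:border} gives $j!\,C_D(j,1)=\per A^{[j]}$. Permanents of non-negative matrices have an FPRAS by \cite{JSV}.
\end{proof}

\section{Connection with the Ising model}\label{sect:ising}

We now introduce an intermediate model. It appears among the covers of a suitable digraph, and it contains the antiferromagnetic Ising model.

\begin{Def}
A \emph{switching system} $\Sigma$ consists of a non-empty finite set $U$ of variables, positive integer weights $w_u(0),w_u(1)$ for $u\in U$, and a list of \emph{contacts}. A contact is a quadruple $(u,i,v,j)$ with distinct $u,v\in U$ and $i,j\in\{0,1\}$. For a state $s\in\{0,1\}^U$ let $\kappa(s)$ be the number of contacts $(u,i,v,j)$ with $s_u=i$ and $s_v=j$. Put
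$$Z_\Sigma(y)=\sum_{s\in\{0,1\}^U}y^{\kappa(s)}\prod_{u\in U}w_u(s_u).$$
\end{Def}

Suppose that each variable occurs in at most $k$ contacts, where $k\geq1$, and let $m=2k+1$. For a positive integer $\alpha$ we build a digraph $D(\Sigma,\alpha)$ in two steps.

First, for each $u\in U$ take \emph{tails} $t_{u,r}$ and \emph{heads} $h_{u,r}$, where $r\in\Z/m\Z$. For $i\in\{0,1\}$ add a bundle $e_{u,r,i}$ of parallel arcs from $t_{u,r}$ to $h_{u,r+i}$. The bundle has $\alpha w_u(i)$ arcs if $r=0$, and $\alpha$ arcs otherwise. Regarded as undirected edges, the bundles of $u$ form a cycle of length $2m$, which we call the \emph{ring} of $u$. The ring has exactly two perfect matchings, namely $\{e_{u,r,i}:r\in\Z/m\Z\}$ for $i=0$ and for $i=1$. They represent the two values of $s_u$.

Second, at each variable give its contacts distinct indices from $\{0,2,\dots,2k-2\}$. If the contact $(u,i,v,j)$ has index $r$ at $u$ and index $r'$ at $v$, then identify
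$$h_{u,r+i}\ \text{with}\ t_{v,r'}\qquad\text{and}\qquad h_{v,r'+j}\ \text{with}\ t_{u,r}.$$
The pairs $\{r,r+1\}$ used at a given variable are disjoint, so no vertex takes part in two identifications.

\begin{Lemma}\label{rings}
Let $\Sigma$ have $\ell$ contacts, and let $N=m|U|-2\ell$.

\noindent(a) A cover of $D(\Sigma,\alpha)$ is the same as a choice of a matching in each ring, together with one arc from each chosen bundle.

\noindent(b) Every directed cycle of $D(\Sigma,\alpha)$ has length two, and uses the bundles $e_{u,r,i}$ and $e_{v,r',j}$ of a contact.

\noindent(c) The digraph has $N\geq1$ sources and $N$ sinks. Call a cover \emph{full} if the matching in every ring is perfect. A full cover has $N$ paths, which join the sources to the sinks, and
$$\sum_{S\ \mathrm{full}}y^{c(S)}=\alpha^{m|U|}Z_\Sigma(y).$$
\end{Lemma}

\begin{proof}
Before the identifications, tails have only outgoing arcs and heads have only incoming arcs. Identifying a head with a tail therefore adds no constraint on a cover. This proves (a).

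A vertex that was not identified is a source or a sink, so a directed cycle visits identified vertices only. Suppose that $t_{u,r}$ was identified for the contact $(u,i,v,j)$. Its out-neighbours are $h_{u,r+i}$ and $h_{u,r+1-i}$, and the second one is a sink. The same holds at $t_{v,r'}$, and (b) follows.

Each contact uses two tails and two heads, and $2\ell\leq k|U|<m|U|$. This gives the number of sources and sinks. In a full cover every tail has an outgoing arc and every head has an incoming arc, so the paths begin exactly at the sources and end exactly at the sinks. A state $s$ is represented by $\alpha^{m|U|}\prod_u w_u(s_u)$ full covers, and by (b) each of them has $\kappa(s)$ cycles.
\end{proof}

We will reduce from the following consequence of the PCP theorem.

\begin{Th}[Alimonti and Kann \cite{AK}, together with \cite{ALMSS}]\label{maxcut}
There is a constant $\delta>0$ such that it is $\NP$-hard to estimate $\mc(H)$ with additive error at most $\delta n$ for $n$-vertex graphs $H$ of maximum degree at most $3$.
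\end{Th}

Fix a rational number $y\neq1$ and an integer $w\geq|y|+1$, and put
$$\lambda=\frac{(w+1)(w+y^2)}{(w+y)^2}=1+\frac{w(1-y)^2}{(w+y)^2}>1.$$
Fix also an integer $K\geq1$ with $\lambda^{\delta K}\geq 16$.

\begin{Def}\label{system}
The switching system $\Sigma_y(H)$ has the vertices of $H$ as \emph{primary} variables, with both weights equal to $1$. For each ordered pair $(u,v)$ of adjacent vertices it has $K$ \emph{auxiliary} variables. Each such variable $g$ has weights $w_g(0)=w$ and $w_g(1)=1$, and comes with the two contacts $(u,1,g,1)$ and $(v,0,g,1)$. We call $u$ and $v$ the \emph{ends} of $g$.
\end{Def}

Every variable occurs in at most $6K$ contacts, so for this system we always take $k=6K$ and $m=12K+1$. Note that $w$, $K$ and $m$ do not depend on $H$, and that $|U|=O(n)$.

\begin{Lemma}\label{ising}
For $\Sigma=\Sigma_y(H)$ we have
$$Z_\Sigma(y)=(w+y)^{2K|E(H)|}\sum_{s\in\{0,1\}^{V(H)}}\lambda^{K\cut(s)}.$$
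It is $\NP$-hard to estimate this number within a factor of $2^n$.
\end{Lemma}

\begin{proof}
Fix the values of the primary variables. Summing over an auxiliary variable that belongs to $(u,v)$ gives the factor
\begin{equation}\label{eq:f}
f(s_u,s_v)=w+y^{s_u+1-s_v}\geq1.
\end{equation}
The product $f(s_u,s_v)f(s_v,s_u)$ is $(w+y)^2$ if $s_u=s_v$, and $(w+1)(w+y^2)$ otherwise. This proves the formula.

The sum in the formula lies between $\lambda^{K\mc(H)}$ and $2^n\lambda^{K\mc(H)}$. An estimate within a factor of $2^n$ thus gives $\lambda^{K\mc(H)}$ within a factor of $4^n\leq\lambda^{K\delta n/2}$, and so it gives $\mc(H)$ with error at most $\delta n/2$. Now apply Theorem~\ref{maxcut}.
\end{proof}

\section{Hardness off the line $y=1$}\label{sect:off}

Our next aim is to show that the full covers dominate already when $\alpha$ is polynomial in $n$. For negative $y$ there may be exponentially large cancellation among the full covers, so we cannot compare the covers one by one. Instead, we sum over the auxiliary variables before taking absolute values.

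We treat the two polynomials together. Let either $\omega_p=x^p$ with $x\neq0$, or $\omega_p=x^{\underline p}$ with $x\notin\N$, and put
$$F(D)=\sum_S\omega_{p(S)}\,y^{c(S)}.$$
In both cases
\begin{equation}\label{eq:omega}
\omega_p\neq0\qquad\text{and}\qquad|\omega_{p+1}|\leq(|x|+p)|\omega_p|\qquad\text{for all }p\in\N.
\end{equation}

\begin{Lemma}[Domination lemma]\label{domination}
Let $y\neq1$ and $\Sigma=\Sigma_y(H)$. Let $\nu$ be the number of vertices of $D(\Sigma,\alpha)$, which does not depend on $\alpha$. Put $\Gamma=(w+1)w^2$ and $B=4^m\Gamma^{6K}$. If $\alpha\geq4B|U|(|x|+\nu)$, then
$$\left|\frac{F(D(\Sigma,\alpha))}{\omega_N\,\alpha^{m|U|}Z_\Sigma(y)}-1\right|<\frac13 .$$
\end{Lemma}

\begin{proof}
By Lemma~\ref{rings}, the denominator is the contribution of the full covers. Divide the other covers into groups according to the non-empty set $I\subseteq U$ of variables whose matching is not perfect, and according to the matchings in the rings of $I$. A ring has $2m$ bundles, so there are at most $4^{m|I|}$ groups for each $I$.

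Fix a group. All its covers have the same number of arcs, say $m|U|-j$, where $j\geq|I|$. Hence they all have $N+j$ paths, and the group contributes
$$\omega_{N+j}\,\alpha^{m|U|-j}\,T,$$
where $T$ is the sum of $y^{c(S)}$ over the corresponding group of covers of $D(\Sigma,1)$. We claim that
\begin{equation}\label{eq:T}
|T|\leq\Gamma^{6K|I|}Z_\Sigma(y).
\end{equation}

Call an auxiliary variable \emph{spoiled} if it belongs to $I$ or has an end in $I$. There are at most $6K|I|$ spoiled variables. Fix the values of the primary variables outside $I$. Now the matchings in all primary rings are determined. Every contact contains exactly one auxiliary variable, so by Lemma~\ref{rings}(b) the remaining sum is a product with one factor for each auxiliary variable $g$.

If $g$ is not spoiled and belongs to $(u,v)$, then its factor is $f(s_u,s_v)$ from \eqref{eq:f}. Suppose that $g$ is spoiled. If $g\notin I$, there are $w+1$ ways to choose the arcs in its ring, and if $g\in I$, there are at most $w$. In each case the two contacts of $g$ close at most two cycles, which contribute at most $\max(1,|y|)^2\leq w^2$ in absolute value. So the factor of $g$ has absolute value at most $\Gamma$. Therefore
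$$|T|\leq\Gamma^{6K|I|}\sum_{s\in\{0,1\}^{V(H)\setminus I}}\ \prod_{g\ \text{not spoiled}}f(s_u,s_v).$$
Extend each $s$ by zeros to $V(H)$, and insert the factors $f(s_u,s_v)\geq1$ of the spoiled variables. The sum does not decrease, and it becomes a part of the sum
$$Z_\Sigma(y)=\sum_{s\in\{0,1\}^{V(H)}}\prod_g f(s_u,s_v),$$
whose terms are positive. This proves \eqref{eq:T}.

Let $\eta=1/(4B|U|)$. Since $N+j\leq\nu$, it follows from \eqref{eq:omega} that
$$|\omega_{N+j}|\alpha^{-j}\leq|\omega_N|\eta^j\leq|\omega_N|\eta^{|I|}.$$
Summing over the groups, we find that the left-hand side in the lemma is at most
$$\sum_{\emptyset\neq I\subseteq U}(\eta B)^{|I|}=\left(1+\frac1{4|U|}\right)^{|U|}-1\leq e^{1/4}-1<\frac13 .$$
\end{proof}

\begin{Th}\label{generic}
Let $x,y\in\mathbb{Q}$ and $y\neq1$. If $x\neq0$, then $(x,y)$ is hard for $\Cg_D$. If $x\notin\N$, then $(x,y)$ is hard for $C_D$.
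\end{Th}

\begin{proof}
The number $B$ is a constant, while $|U|$ and $\nu$ are $O(n)$. We can therefore take $\alpha=O(n^2)$ in Lemma~\ref{domination}, and construct $D(\Sigma,\alpha)$ and the number $\omega_N\alpha^{m|U|}$ in polynomial time. An FPRAS for $F$ then estimates $Z_\Sigma(y)$ within a constant factor, and Lemma~\ref{ising} applies.
\end{proof}

\begin{Rem}
This reduction is deterministic. It shows that at these points it is $\NP$-hard even to estimate the absolute value of the polynomial within any polynomial factor.
\end{Rem}

\section{Non-negative integer values of $x$}\label{sect:integer}

Theorem~\ref{generic} misses the cases in which covers with many paths have weight zero. We treat them here.

\subsection{The line $x=0$}
The two polynomials agree on this line, and its hardness is known from \cite{BDF}. We include a short proof, in which the paths are closed up by a random permutation.

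\begin{Prop}\label{axis}
If $y\in\mathbb{Q}\setminus\{-1,0,1\}$, then $(0,y)$ is hard for both polynomials.
\end{Prop}

\begin{proof}
Let $\tau=|y|$ and $\Sigma=\Sigma_\tau(H)$. Choose a uniformly random bijection $\sigma$ from the $N$ sinks of $D(\Sigma,1)$ to its $N$ sources, and form $D_\sigma$ by adding an arc from each sink $v$ to $\sigma(v)$. A cover of $D_\sigma$ without paths consists of all the new arcs and a full cover of $D(\Sigma,1)$. If the full cover represents the state $s$, then its paths define a bijection $\pi_s$ from the sources to the sinks, and the cover of $D_\sigma$ has $\kappa(s)+c(\sigma\pi_s)$ cycles.

Regard such a cover as a permutation of the vertices. Changing one variable composes it with an $m$-cycle on the heads of that variable. As $m$ is odd, all these permutations have the same sign, so their numbers of cycles have the same parity. Hence
$$|C_{D_\sigma}(0,y)|=Z_\Sigma(\tau)\,Q(\sigma),\qquad\text{where}\quad Q(\sigma)=\E_s\,\tau^{c(\sigma\pi_s)},$$
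and $s$ is drawn with probability proportional to $\tau^{\kappa(s)}\prod_uw_u(s_u)$.

For each fixed $s$, the permutation $\sigma\pi_s$ is uniformly distributed. With $L=\sum_{i=1}^N1/i$, the classical formulas for the number of cycles give
$$\E_\sigma\,c(\sigma\pi_s)=L\qquad\text{and}\qquad\E_\sigma\,\tau^{c(\sigma\pi_s)}=\prod_{i=1}^N\left(1+\frac{\tau-1}{i}\right).$$
If $\tau>1$, then Markov's inequality gives $1\leq Q(\sigma)\leq10e^{(\tau-1)L}$ with probability at least $9/10$. If $\tau<1$, then $\E_s\,c(\sigma\pi_s)\leq10L$ with probability at least $9/10$, and in that case Jensen's inequality gives $\tau^{10L}\leq Q(\sigma)\leq1$.

Since $L=O(\log n)$, an FPRAS at $(0,y)$ estimates $Z_\Sigma(\tau)$ within a polynomial factor with probability at least $4/5$. We conclude by Lemma~\ref{ising}.
\end{proof}

\subsection{The point $(2,-1)$}
At $y=-1$, covers with at most one path are counted by a determinant. Allowing a second path makes the problem hard.

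\begin{Prop}\label{twopaths}
The point $(2,-1)$ is hard for $C_D$.
\end{Prop}

\begin{proof}
Fortune, Hopcroft and Wyllie \cite{FHW} proved that the following problem is $\NP$-complete: given a digraph $G$ and distinct vertices $a_1,b_1,a_2,b_2$, decide whether there are vertex-disjoint paths from $a_1$ to $b_1$ and from $a_2$ to $b_2$. We may assume that no arc enters $a_1$ or $a_2$, that no arc leaves $b_1$ or $b_2$, and that every other vertex has a loop.

Replace each arc $e$ of $G$ by $z_e\geq1$ parallel arcs. Let $X$ be the sum of $(-1)^{c(S)}$ over the covers with exactly two paths, one from $a_1$ to $b_1$ and one from $a_2$ to $b_2$. Let $Y$ be the analogous sum with paths from $a_1$ to $b_2$ and from $a_2$ to $b_1$. Form $D$ by adding vertices $a_0,b_0$ and the arcs
$$a_0\to a_1,\qquad b_2\to b_0,\qquad a_0\to b_0,\qquad b_2\to a_1.$$

Only covers with at most two paths contribute to $C_D(2,-1)$. In such a cover the paths must begin at the sources $a_0,a_2$ and end at the sinks $b_0,b_1$. So the cover contains either the first two new arcs or the last two. Covers of the first kind have signed count $X+Y$. For covers of the second kind, the arc $b_2\to a_1$ joins the two paths counted in $X$, and closes one of the paths counted in $Y$ into a cycle. Their signed count is therefore $X-Y$. As $2^{\underline 2}=2$, we obtain
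$$C_D(2,-1)=4X.$$

The quantity $X$ is a polynomial of degree less than $|V(G)|$ in the numbers $z_e$, and different covers of $G$ give different monomials. Because of the loops, this polynomial is non-zero exactly when the required paths exist. Choose the $z_e$ independently and uniformly from $\{1,\dots,4|V(G)|\}$. By the Schwartz--Zippel lemma \cite{Sch}, if the paths exist, then $X\neq0$ with probability at least $3/4$. If they do not exist, then $X=0$. An FPRAS distinguishes these cases.
\end{proof}

\begin{Cor}\label{integers}
Let $x\in\N$ and $y\in\mathbb{Q}\setminus\{1\}$. Then $(x,y)$ is hard for $C_D$, unless it is $(0,0)$, $(0,-1)$ or $(1,-1)$.
\end{Cor}

\begin{proof}
For non-empty $D$, the value $C_D(1,0)$ is the number of Hamiltonian paths, so $(1,0)$ is hard. Apply Lemma~\ref{isolated} repeatedly, starting from $(1,0)$ if $y=0$, from $(2,-1)$ if $y=-1$, and from $(0,y)$ otherwise.
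\end{proof}

\section{The line $y=1$}\label{sect:line}

For the geometric polynomial, the negative half of this line is covered by a known theorem. Let $M_G(t)=\sum_Mt^{|M|}$, where $M$ runs over the matchings of a graph $G$.

\begin{Th}[Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{BGGS}]\label{bggs}
Let $\Delta\geq3$, and let $t<-\frac1{4(\Delta-1)}$ be rational. It is $\#\mathrm{P}$-hard to estimate $|M_G(t)|$ within a factor of $1.01$ for bipartite graphs $G$ of maximum degree at most $\Delta$.
\end{Th}

\begin{Cor}\label{geo-line}
If $x<0$ is rational, then $(x,1)$ is hard for $\Cg_D$.
\end{Cor}

\begin{proof}
Orient the edges of a bipartite graph $G$ from one class to the other. The resulting digraph has $\Cg_D(x,1)=x^{|V|}M_G(1/x)$. Apply Theorem~\ref{bggs} with $t=1/x$ and $\Delta$ large enough.
\end{proof}

We turn to the polynomial of Chung and Graham. Negative integers reduce directly to permanents with signed entries.

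\begin{Prop}\label{negative}
If $x$ is a negative integer, then $(x,1)$ is hard for $C_D$.
\end{Prop}

\begin{proof}
Write $x=-1-j$ with $j\in\N$. For an $a\times a$ matrix $A$, expanding the permanent gives
$$\per(A-J)=\sum_kr_k(A)(-1)^{a-k}(a-k)!=R_A(-1).$$
By \eqref{eq:border} we get $R_{A^{[j]}}(x)=(-1)^jj!\per(A-J)$. So an FPRAS at $(x,1)$ decides whether the permanent of a matrix with entries in $\{-1,0,1,2,3\}$ is zero. From any $3$-CNF formula, Valiant \cite{Val} constructs in polynomial time such a matrix whose permanent is a positive multiple of the number of satisfying assignments.
\end{proof}

It remains to treat $x\notin\Z$. We use the operation in Lemma~\ref{board}(c) to read off a ratio of rook polynomials one digit at a time.

\begin{Th}\label{fractional}
Let $x\in\mathbb{Q}\setminus\Z$. An FPRAS for $C_D(x,1)$ yields a randomized polynomial-time algorithm that computes the permanent of a $0$--$1$ matrix exactly. In particular, $(x,1)$ is hard for $C_D$.
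\end{Th}

\begin{proof}
Throughout, $z\in x+\Z$, and ``polynomial'' means polynomial in $|z|$ and in the unary size of the matrix. A monic integer polynomial has no root in $\mathbb{Q}\setminus\Z$, so $R_A(z)\neq0$ for every matrix $A$ with entries in $\N$.
\medskip

\noindent\emph{Step 1: there is an FPRAS for $R_A(z)$ for all such $A$ and $z$.}
By Lemma~\ref{board}, appending rows of zeros or columns of ones moves the point of evaluation from $z$ to $x$. Appending columns of zeros or rows of ones then makes the matrix square. Each operation multiplies the value by $1$ or by a known element of $x+\Z$, which is not zero. Now use \eqref{eq:rook}.
\medskip

\noindent\emph{Step 2: the ratio $\xi=R_A(z)/R_{A^-}(z)$ can be computed exactly.}
The numerator and the denominator of $\xi$ have polynomially many bits. So it is enough to find $\xi$ with additive error $2^{-P}$ for a suitable polynomial $P$, as continued fractions then recover it.

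Append columns of zeros or rows of ones until the number $d$ of Lemma~\ref{board} lies in $(-2,-1)$. This multiplies $\xi$ by a known non-zero rational with polynomially many bits, and the resulting $d$ depends only on $x$. By Lemma~\ref{board}(c), replacing $A$ by $A(\beta,\gamma)$ preserves $d$ and acts on the ratio by
$$\xi\longmapsto\frac{(d+\beta)\xi+\gamma(d+1)}{d+1+\beta}.$$
We need three instances of this map:
\begin{itemize}
\item $(\beta,\gamma)=(1,0)$ multiplies $\xi$ by $\frac{d+1}{d+2}<0$;
\item $(\beta,\gamma)=(2,0)$ multiplies $\xi$ by $\frac{d+2}{d+3}\in\left(0,\frac12\right)$;
\item $(\beta,\gamma)=(0,\gamma)$ sends $\xi$ to $\rho\xi+\gamma$, where $\rho=\frac d{d+1}>2$.
\end{itemize}

By Step 1 we can find the sign of $\xi$. Using the first map if necessary, and then the second one polynomially many times, we reach a ratio $\xi_0\in[-3,0)$ that is a known multiple of $\xi$.

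Suppose that the current ratio is $\xi_i\in[-3,0)$. By Step 1, with constant relative accuracy, we obtain a number $\widehat\xi_i$ with $|\widehat\xi_i-\xi_i|\leq1/\rho$. Apply the third map with
$$\gamma_i=\max\left(0,\lfloor-\rho\widehat\xi_i\rfloor-1\right),\qquad\text{so that}\qquad\xi_{i+1}=\rho\xi_i+\gamma_i.$$
If $-\rho\widehat\xi_i\geq1$, then $-2<\rho\widehat\xi_i+\gamma_i\leq-1$, and so $-3<\xi_{i+1}\leq0$. Otherwise $\gamma_i=0$ and $-2<\xi_{i+1}<0$. The ratio is never zero, so in both cases $\xi_{i+1}\in[-3,0)$. Moreover $\gamma_i\leq3\rho$, so each round adds one row and one column with bounded entries. After $q$ rounds,
$$\left|\xi_0+\sum_{i=0}^{q-1}\gamma_i\rho^{-i-1}\right|=\rho^{-q}|\xi_q|\leq3\cdot2^{-q}.$$
Polynomially many rounds therefore give the required precision.
\medskip

\noindent\emph{Step 3: the permanent.}
Let $A$ be an $a\times a$ matrix of zeros and ones. Deleting the rows one by one writes $R_A(z)$ as a product of $a$ ratios, since a matrix without rows has rook polynomial $1$. By Step 2 we can compute $R_A(z)$ exactly for $z=x,x+1,\dots,x+a$. Interpolation gives $R_A(0)=\per A$, which is $\#\mathrm{P}$-hard to compute \cite{Val}.
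\end{proof}

\section{Proof of the main theorems}\label{sect:proof}

The tractable points are covered by Proposition~\ref{easy}. It remains to check that every other point has been treated.

\begin{proof}[Proof of Theorem~\ref{main-geo}]
If $y\neq1$ and $x\neq0$, apply Theorem~\ref{generic}. If $x=0$ and $y\notin\{-1,0,1\}$, apply Proposition~\ref{axis}. If $y=1$ and $x<0$, apply Corollary~\ref{geo-line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-fac}]
If $y\neq1$, apply Theorem~\ref{generic} when $x\notin\N$, and Corollary~\ref{integers} when $x\in\N$. If $y=1$, apply Proposition~\ref{negative} when $x$ is a negative integer, and Theorem~\ref{fractional} when $x$ is not an integer.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

Our reductions use parallel arcs, and we do not classify the problem restricted to digraphs without them. The answer for $C_D$ is different there. For example, if the adjacency matrix $A$ has entries $0$ and $1$, then $C_D(-1,1)=(-1)^{|V|}\per(J-A)$ has an FPRAS by \cite{JSV}, in contrast with Proposition~\ref{negative}. For $\Cg_D$, we do not know whether the points with large positive $x$ and $0\leq y\neq1$ remain hard under this restriction.

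At the points of Theorems~\ref{bggs} and~\ref{fractional}, approximation is as hard as exact counting. For $x,y\geq0$, on the other hand, $\Cg_D(x,y)$ is a $\#\mathrm{P}$ function up to a known factor, so it can be approximated with an $\NP$ oracle. A finer classification would decide which of these two behaviours occurs at each of the other hard points.

\begin{thebibliography}{99}

\bibitem{AK} P. Alimonti and V. Kann, Some APX-completeness results for cubic graphs, \emph{Theoret. Comput. Sci.} \textbf{237} (2000), 123--134.

\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, Proof verification and the hardness of approximation problems, \emph{J. ACM} \textbf{45} (1998), 501--555.

\bibitem{BGGS} I. Bez\'akov\'a, A. Galanis, L. A. Goldberg and D. \v{S}tefankovi\v{c}, The complexity of approximating the matching polynomial in the complex plane, \emph{ACM Trans. Comput. Theory} \textbf{13} (2021).

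\bibitem{BDF} M. Bl\"aser, H. Dell and M. Fouz, Complexity and approximability of the cover polynomial, \emph{Comput. Complexity} \textbf{21} (2012), 359--419.

\bibitem{CG} F. R. K. Chung and R. L. Graham, On the cover polynomial of a digraph, \emph{J. Combin. Theory Ser. B} \textbf{65} (1995), 273--290.

\bibitem{DM} O. M. D'Antona and E. Munarini, The cycle-path indicator polynomial of a digraph, \emph{Adv. in Appl. Math.} \textbf{25} (2000), 41--56.

\bibitem{FHW} S. Fortune, J. Hopcroft and J. Wyllie, The directed subgraph homeomorphism problem, \emph{Theoret. Comput. Sci.} \textbf{10} (1980), 111--121.

\bibitem{GJ08} L. A. Goldberg and M. Jerrum, Inapproximability of the Tutte polynomial, \emph{Inform. and Comput.} \textbf{206} (2008), 908--929.

\bibitem{GJ14} L. A. Goldberg and M. Jerrum, The complexity of computing the sign of the Tutte polynomial, \emph{SIAM J. Comput.} \textbf{43} (2014), 1921--1952.

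\bibitem{GJW} J. R. Goldman, J. T. Joichi and D. E. White, Rook theory I: Rook equivalence of Ferrers boards, \emph{Proc. Amer. Math. Soc.} \textbf{52} (1975), 485--492.

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the computational complexity of the Jones and Tutte polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{108} (1990), 35--53.

\bibitem{JS89} M. Jerrum and A. Sinclair, Approximating the permanent, \emph{SIAM J. Comput.} \textbf{18} (1989), 1149--1178.

\bibitem{JS93} M. Jerrum and A. Sinclair, Polynomial-time approximation algorithms for the Ising model, \emph{SIAM J. Comput.} \textbf{22} (1993), 1087--1116.

\bibitem{JSV} M. Jerrum, A. Sinclair and E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, \emph{J. ACM} \textbf{51} (2004), 671--697.

\bibitem{Sch} J. T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, \emph{J. ACM} \textbf{27} (1980), 701--717.

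\bibitem{Val} L. G. Valiant, The complexity of computing the permanent, \emph{Theoret. Comput. Sci.} \textbf{8} (1979), 189--201.

\end{thebibliography}

\end{document}
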